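\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Plasmonic eigenvalue problem for rough corners]{Plasmonic eigenvalue problem for rough corners: sharp regularity for limiting absorption and absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regular a planar corner must be for the spectral theory of the Neumann--Poincar\'e operator to resemble that of a wedge. Let $\omega$ be the modulus of continuity of the tangent between the corners. The limiting absorption principle holds if $\omega$ is Dini. There is no singular continuous spectrum if $\omega(r)=O(1/\log(1/r))$. Each corner contributes exactly one band of absolutely continuous spectrum if $\omega^2$ is Dini. All three conditions are sharp. The results allow infinitely many corners, and they apply to every bounded convex domain.
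\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\R^2\simeq\C$ be a rectifiable Jordan curve without cusps, whose unit tangent has one-sided limits at every point. We call such a curve \emph{regulated}. It is Lipschitz, and it has an interior angle $\alpha_p\in(0,2\pi)$ at each $p\in\Gamma$. The corners, where $\alpha_p\ne\pi$, form a countable set which may be dense in $\Gamma$.

In the plasmonic eigenvalue problem one looks for a potential $U$ of finite energy, harmonic off $\Gamma$, with equal traces from both sides and $\partial_n^{\mathrm{ext}}U=\epsilon_r\partial_n^{\mathrm{int}}U$. With $\lambda=(\epsilon_r+1)/(\epsilon_r-1)$, this is the eigenvalue problem for the Neumann--Poincar\'e (NP) operator
$$Kf(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\Gamma\frac{\langle y-x,n_y\rangle}{|x-y|^2}f(y)\,ds(y),\qquad x\in\Gamma,$$
where $n_y$ is the outward unit normal. All spectral notions will refer to the self-adjoint realization of $K$ on $H^{1/2}(\Gamma)$, recalled in Section~\ref{sec:prelim}. We write
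$$\tau_p=|1-\alpha_p/\pi|,\qquad \mathcal T=\{0\}\cup\{\pm\tau_p:p\in\Gamma\}.$$
The set $\mathcal T$ of thresholds can accumulate only at $0$.

A corner $p$ of a curvilinear polygon produces the essential spectrum $[-\tau_p,\tau_p]$ \cite{BZ19,PP17}. That this interval lies in the essential spectrum is also known for corners formed by $C^1$ arcs \cite{Jung}. The spectral type was found for a lens in \cite{KLY17}, and for a general piecewise $C^3$ curve with one corner by Perfekt \cite{Per21}. He proved that the eigenvalues accumulate only at thresholds, that a limiting absorption principle holds, and that the rest of the spectrum is absolutely continuous and simple. He also noted that his method covers finitely many corners. Embedded eigenvalues do occur \cite{LS19}; see \cite{BHM21} for computations.

Our aim is to find the regularity that each of these conclusions requires. It is measured by the angle between $\Gamma$ and the rays from a corner,
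$$\eta_n(p)=\esssup\left\{\frac{|\langle x-p,n_x\rangle|}{|x-p|}\,:\,x\in\Gamma,\ e^{-n-1}\le|x-p|\le e^{-n}\right\},$$
defined for large $n$. On a regulated curve, $\eta_n(p)\to0$. In the next three theorems $\Gamma$ is any regulated curve. No uniformity in $p$ is assumed, and nothing further is asked of the points that are not corners.

\begin{maintheorem}\label{thm:A}
Suppose that at every corner $\eta_n(p)\le C/n+\eta_n'$, where $\sum\eta_n'<\infty$. Then $K$ has no singular continuous spectrum. Its eigenvalues outside $\mathcal T$ have finite multiplicity and can accumulate only at points of $\mathcal T$.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Suppose that $\sum_n\eta_n(p)<\infty$ at every corner. Then
$$\lambda\mapsto(K-\lambda)^{-1}\colon H^1(\Gamma)\to L^2(\Gamma)$$
extends continuously in operator norm from $\mim\lambda>0$ to all points of $(-1,1)\setminus\mathcal T$ that are not eigenvalues of $K$.
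\end{maintheorem}

\begin{maintheorem}\label{thm:C}
Suppose that $\sum_n\eta_n(p)^2<\infty$ at every corner. Then the absolutely continuous part of $K$ is unitarily equivalent to multiplication by $\lambda$ on
$$\bigoplus_{p\ \mathrm{corner}}L^2\bigl((-\tau_p,\tau_p),d\lambda\bigr).$$
\end{maintheorem}

Let $\omega$ be a concave modulus of continuity. A regulated curve is \emph{piecewise $C^{1,\omega}$} if it consists of finitely many arcs on which the unit tangent has modulus of continuity $O(\omega)$. Then $\eta_n(p)\lesssim\omega(e^{-n})$. Hence Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} apply when, respectively,
$$\omega(r)=O\Bigl(\frac1{\log(1/r)}\Bigr),\qquad\int_0^1\frac{\omega(r)}r\,dr<\infty,\qquad\int_0^1\frac{\omega(r)^2}r\,dr<\infty.$$
Each of these conditions is sharp.

\begin{maintheorem}\label{thm:D}
Let $\alpha\in(0,2\pi)$, $\alpha\ne\pi$. Consider the piecewise $C^{1,\omega}$ curves that are $C^\infty$ except at one or two corners of angle $\alpha$.
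\begin{enumerate}
\item[(a)] If $\omega(r)\log(1/r)\to\infty$ as $r\to0$, then for one such curve the eigenvalues of $K$ are dense in an interval, and for another $K$ has singular continuous spectrum.
\item[(b)] If $\int_0^1\omega(r)\,dr/r=\infty$, then for one such curve there are $f\in H^1(\Gamma)$ and $\lambda\in(-1,1)\setminus\mathcal T$, not an eigenvalue, such that
$$\|(K-\lambda-iy)^{-1}f\|_{L^2(\Gamma)}\to\infty,\qquad y\to0^+.$$
\item[(c)] If $\int_0^1\omega(r)^2\,dr/r=\infty$, then for one such curve $K$ has no absolutely continuous spectrum.
\end{enumerate}
\end{maintheorem}

For piecewise $C^{1,\gamma}$ curves we also show that the eigenvalues cannot accumulate at the non-zero thresholds, a possibility left open in \cite[Theorem~A]{Per21}. See Theorem~\ref{thm:threshold}.

We end the introduction with a classical family of curves whose tangents need not be continuous on any arc.

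\begin{example}[Convex domains and Radon curves]
Suppose that $\Gamma$ has no cusps and that its tangent has bounded variation \cite{Radon}. The boundary of every bounded convex domain is of this kind. Let $x(s)$ be the arc length parametrization with $x(0)=p$. For almost every $s>0$ we have $sx'(s)-(x(s)-p)=\int_{(0,s]}s'\,dx'(s')$, and similarly for $s<0$. Therefore
$$\sum_n\eta_n(p)\lesssim\sum_ne^n\int_{0<|s|\le2e^{-n}}|s|\,|dx'(s)|\lesssim\int|dx'|<\infty.$$
Thus Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} all hold for $\Gamma$.
\end{example}

\section{Layout and proof strategy}

In Section~\ref{sec:prelim} we replace $K$ by a variational operator and turn each corner into a cylindrical end. Section~\ref{sec:cyl} shows that the slowly growing solutions on such an end obey an exact $2\times2$ recursion, holomorphic in $\lambda$. Its off-diagonal coefficients are controlled by $\eta_n(p)$. This is a linear centre manifold reduction in the spirit of \cite{Mielke}; see also \cite{Kalvine} for elliptic problems with slowly stabilizing coefficients. The recursion attaches a reflection coefficient $r(\lambda)$ to the corner.

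In Section~\ref{sec:Gamma} we glue the corners together. As in \cite{Per21}, outgoing waves are adjoined to a space of more regular functions, which gives a Fredholm family. Here the reflection coefficients need not continue across the real axis, so we treat them as independent variables. Section~\ref{sec:sharp} proves Theorem~\ref{thm:D} by adding small bumps to a lens, and Section~\ref{sec:remarks} deals with the thresholds.

The three conditions have counterparts for one-dimensional Schr\"odinger operators, due to Kiselev \cite{Kis05}, Weidmann \cite{Weid67}, and Deift and Killip \cite{DK99}. We borrow several ideas from that theory. The local sum rule is modelled on \cite{Den09,Kil02}, and Theorem~\ref{thm:refl}(iv) on \cite{LaSi99}. The counting of resonant energies across scales and the splitting of eigenvalues follow strategies of \cite{Kis05}. The constructions of dense point spectrum and of random examples go back to \cite{Nab86,Sim97} and \cite{KLS98}. Those results do not apply to $K$ directly, and we prove what we need.

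\section{Preliminaries}\label{sec:prelim}

\subsection{The variational operator}\label{subsec:var}
The following facts hold for Lipschitz curves; see \cite{KPS07,PP14,Ver84} and \cite[Section~3]{Per21}. Dilate $\Gamma$ so that its logarithmic capacity is less than $1$. The single layer potential $S$ is then an isomorphism $L^2(\Gamma)\to H^1(\Gamma)$ and $H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$. The operator $K$ is self-adjoint in the norm $\langle S^{-1}f,f\rangle^{1/2}$, with spectrum in $(-1,1]$. The point $1$ is an isolated simple eigenvalue, belonging to the constants.

Let $\mathcal D=\{u\in H^1_{\rm loc}(\R^2):\nabla u\in L^2\}/\C$, with the Dirichlet inner product. Let $\sigma=-1$ inside $\Gamma$ and $\sigma=1$ outside, and define $T$ on $\mathcal D$ by
$$\langle Tu,v\rangle=\int_{\R^2}\sigma\,\nabla u\cdot\nabla\bar v.$$
On the functions that vanish on one side of $\Gamma$ we have $T=\pm1$. Their orthogonal complement consists of the potentials $S\varphi$ with $\int\varphi=0$. The trace maps it unitarily onto the orthogonal complement of the constants in $H^{1/2}(\Gamma)$, and carries $T$ into $K$. Hence $T$ and $K$ have the same spectral theory in $(-1,1)$. Note that $T$ is M\"obius invariant.

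\subsection{Sobolev spaces on the cylinder}
Let $Z=\R\times(\R/2\pi\mathbb Z)$, with coordinates $(t,\vartheta)$. For $\kappa\in\R$, let $X_\kappa$ and $E_\kappa$ be the spaces of $u\in H^1_{\rm loc}(Z)/\C$ with finite norms
$$\|u\|_{X_\kappa}=\|e^{-\kappa|t|}\nabla u\|_{L^2},\qquad\|u\|_{E_\kappa}=\|e^{-\kappa t}\nabla u\|_{L^2}.$$
Their duals are written $X_\kappa'$ and $E_\kappa'$. We also put $|u|_s=\|\nabla u\|_{L^2(|t-s|<1)}$.

Let $\langle v\rangle(t)$ be the mean of $v$ in $\vartheta$. For a compactly supported cut-off $\chi(t)$, set
\begin{equation}\label{eq:cut}
C_\chi v=\chi(v-\langle v\rangle)+\int_0^t\chi\langle v\rangle',\qquad\nabla C_\chi v=\chi\nabla v+(v-\langle v\rangle)\nabla\chi.
\end{equation}
By a \emph{test function} we mean a function of finite energy that is constant near each end; the two constants may differ. By \eqref{eq:cut} and Poincar\'e's inequality on the circle, test functions are dense in all the spaces above.

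Given $\alpha$, let $\sigma=-1$ for $0<\vartheta<\alpha$ and $\sigma=1$ for $\alpha<\vartheta<2\pi$. For a bounded real symmetric matrix function $A$ on $Z$, define the bilinear form
$$(L_{A,\lambda}u)(v)=\int_Z(\sigma-\lambda)A\nabla u\cdot\nabla v.$$
We omit subscripts that are clear from the context, and write $\id$ for the identity matrix. We shall often use that
\begin{equation}\label{eq:comm}
(L(\chi u))(v)=(Lu)(\chi v)+\int(\sigma-\lambda)A\nabla\chi\cdot(u\nabla v-v\nabla u).
\end{equation}

\subsection{Straightening a corner}\label{subsec:straight}
Let $p\in\Gamma$ and $\alpha=\alpha_p$, and write $x=p+e^{-t+i\theta}$. After a rotation, the interior of $\Gamma$ is given for large $t$ by $\theta_0(t)<\theta<\theta_1(t)$. Here the $\theta_i$ are Lipschitz, $\theta_0\to0$, $\theta_1\to\alpha$, and
$$|\theta_i'|(1+\theta_i'^2)^{-1/2}=|\langle x-p,n_x\rangle|/|x-p|.$$
Let $\theta=\Theta(t,\vartheta)$ map $[0,\alpha]$ and $[\alpha,2\pi]$ affinely onto $[\theta_0,\theta_1]$ and $[\theta_1,\theta_0+2\pi]$. In the coordinates $(t,\vartheta)$ the form of $T-\lambda$ becomes $L_{A,\lambda}$, with
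\begin{equation}\label{eq:A}
A=\begin{pmatrix}\Theta_\vartheta&-\Theta_t\\-\Theta_t&(1+\Theta_t^2)/\Theta_\vartheta\end{pmatrix}.
\end{equation}
Thus $A\to\id$ as $t\to\infty$, and for fixed $d>0$ and large $t$,
\begin{equation}\label{eq:var}
|A(t+d,\vartheta)-A(t,\vartheta)|\lesssim\sum_{|n-t|\le d+1}\eta_n(p).
\end{equation}
We use \eqref{eq:A} for $t>t_0$ and set $A=\id$ for $t\le t_0$. By taking $t_0$ large, we make $\|A-\id\|_\infty$ as small as we wish.

\section{Analysis on the cylinder}\label{sec:cyl}

For a holomorphic function $F$ of $\lambda$ we write $F^\sharp(\lambda)=\overline{F(\bar\lambda)}$. Let $\tau=|1-\alpha/\pi|$.

\subsection{The wedge}
For real $\xi\ne0$, consider the form $\int\sigma(|g'|^2+\xi^2|g|^2)$ on the circle, relative to $\int(|g'|^2+\xi^2|g|^2)$. It equals $\pm1$ on the functions supported in one of the two arcs. The orthogonal complement of these is spanned by the two functions that solve $g''=\xi^2g$ on both arcs and have $g(0)=1$, $g(\alpha)=\pm1$. On an arc of length $l$ their energies are $2\xi\tanh(\xi l/2)$ and $2\xi\coth(\xi l/2)$. By symmetry they are eigenfunctions, with eigenvalues $\pm h(\xi)$, where
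$$h(\xi)=\frac{\sinh((\pi-\alpha)\xi)}{\sinh(\pi\xi)}.$$
If $\alpha\ne\pi$, then $|h|$ decreases from $\tau$ to $0$ on $(0,\infty)$ with non-zero derivative, because $x\coth x$ is strictly increasing.

Suppose that $0<|\lambda_0|<\tau$. Let $k=k(\lambda)$ be the local inverse near $\lambda_0$ of $h$ or $-h$ that is real for real $\lambda$ and has $k'(\lambda_0)>0$. Let $g=g_\lambda$ be the corresponding eigenfunction, holomorphic in $\lambda$, real for real $\lambda$, and normalized by $\int(g'^2+k^2g^2)=k'(\lambda)$. Put
$$\psi=\psi_\lambda=e^{ikt}g(\vartheta).$$
Differentiating the identity $\int(\sigma-\lambda)(g'^2+k^2g^2)=0$ in $\lambda$ gives
\begin{equation}\label{eq:FH}
2k\int(\sigma-\lambda)g^2\,d\vartheta=1.
\end{equation}

\begin{lemma}\label{lem:wedge}
If $\tau<|\lambda_0|<1$, then $L_{\id,\lambda_0}\colon X_0\to X_0'$ is invertible.

If $0<|\lambda_0|<\tau$, then the following holds for every small $\beta>0$, all $\lambda$ sufficiently close to $\lambda_0$, and $\beta/2\le\kappa\le2\beta$. The operator $L_{\id,\lambda}\colon X_\kappa\to X_{-\kappa}'$ is onto, with kernel spanned by $\psi$ and $\psi^\sharp$. The operators $L_{\id,\lambda}\colon E_{\pm\kappa}\to E_{\mp\kappa}'$ have inverses $G^\pm$, consistent for different $\kappa$, and
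\begin{equation}\label{eq:res}
(G^+-G^-)F=iF(\psi^\sharp)\psi-iF(\psi)\psi^\sharp,\qquad F\in X_\kappa'.
\end{equation}
\end{lemma}

\begin{proof}
Let $J(\xi)$ map the standard basis of $\ell^2(\mathbb Z)$ to the vector fields
$$\frac{(\xi,n)e^{in\vartheta}}{\sqrt{2\pi(\xi^2+n^2)}}\quad(n\ne0),\qquad\frac{(1,0)}{\sqrt{2\pi}}\quad(n=0).$$
Both $J(\xi)$ and its left inverse $J(\bar\xi)^*$ are bounded and holomorphic for $|\mim\xi|\le1/2$. As a Fourier multiplier in $t$, $J$ therefore identifies $e^{\kappa t}L^2(\R;\ell^2)$ with the gradients of $E_\kappa$, for $|\kappa|<1/2$. Under this identification $L_{\id,\lambda}$ is the multiplier $H(\xi)-\lambda$, where $H(\xi)=J(\bar\xi)^*\sigma J(\xi)$. For real $\xi$, $H(\xi)$ is self-adjoint with spectrum $\{\pm1,\pm h(\xi)\}$, by the computation above and by continuity at $\xi=0$. This proves the first statement.

In the second case, $(H(\xi)-\lambda_0)^{-1}$ is uniformly bounded on the real line outside any neighbourhood of $\pm k(\lambda_0)$. Moreover $H'$ is bounded for $|\mim\xi|\le1/4$. Hence, for $\lambda$ near $\lambda_0$, the inverse $(H(\xi)-\lambda)^{-1}$ is meromorphic in a thin strip and bounded at infinity. Its only poles are the simple poles $\pm k(\lambda)$. The residues are $\pm k'(\lambda)$ times the rank one eigenprojections. Inversion along $\mim\xi=\mp\kappa$ gives $G^\pm$, and the residue theorem gives \eqref{eq:res}.

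Since $X_{-\kappa}'=E_\kappa'+E_{-\kappa}'$, surjectivity follows. Finally, suppose that $u\in X_\kappa$ is in the kernel, and write $u=u_++u_-$ with $u_\pm\in E_{\pm\kappa}$. Then $F=Lu_+=-Lu_-$ lies in $X_\kappa'$, and $u=(G^+-G^-)F$.
\end{proof}

\subsection{Transfer matrices}
Fix $0<|\lambda_0|<\tau$ and a small $\beta<1/4$. We consider $|\lambda-\lambda_0|\le3\rho$ and $\|A-\id\|_\infty\le\varepsilon$, where first $\rho$ and then $\varepsilon$ are chosen small. The constants in this subsection are uniform in $A$ and $\lambda$.

Let $Bu=(B_1u,B_2u)$ consist of the integrals of $\nabla u\cdot\nabla\mre\psi_{\lambda_0}$ and $\nabla u\cdot\nabla\mim\psi_{\lambda_0}$ over $|t|<1$. By Lemma~\ref{lem:wedge} and a Neumann series, the operators
$$(L_{A,\lambda},B)\colon X_\kappa\to X_{-\kappa}'\oplus\C^2,\qquad L_{A,\lambda}\colon E_{\pm\kappa}\to E_{\mp\kappa}'$$
have uniformly bounded inverses for $\kappa=\beta/2,\beta,2\beta$. So the kernel $N(A,\lambda)$ of $L_{A,\lambda}$ in $X_\kappa$ is two-dimensional, and it is the same for the three exponents. By translation,
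\begin{equation}\label{eq:slow}
\|e^{-\beta|t-s|/2}\nabla u\|_{L^2}\lesssim|u|_s,\qquad u\in N(A,\lambda),\ s\in\R.
\end{equation}
Let $\Phi_A\colon\C^2\to N(A,\lambda)$ be the inverse of $B$. It is holomorphic in $\lambda$. For a matrix function $V$, write $[V]=\esssup e^{-\beta|t|}|V|$. Since $L_A(\Phi_A-\Phi_{A'})=(L_{A'}-L_A)\Phi_{A'}$ and $B(\Phi_A-\Phi_{A'})=0$,
\begin{equation}\label{eq:lip}
\|\Phi_A-\Phi_{A'}\|_{\C^2\to X_{2\beta}}\lesssim[A-A'].
\end{equation}

Let $\chi(t)$ equal $0$ near $-\infty$ and $1$ near $+\infty$. The \emph{Wronskian} of $u,v\in N(A,\lambda)$ is
$$W(u,v)=\int_Z(\sigma-\lambda)A\nabla\chi\cdot(v\nabla u-u\nabla v).$$
It is unaffected by additive constants, since $\chi$ is a test function. It is independent of $\chi$, by \eqref{eq:comm}. In particular, $|W(u,v)|\lesssim|u|_s|v|_s$ for every $s$. By \eqref{eq:FH}, $W(\psi,\psi^\sharp)=i$ when $A=\id$.

Let $d=\pi/(2|k(\lambda_0)|)$. We write $u^{[n]}(t,\vartheta)=u(t+nd,\vartheta)$, and likewise $A^{[n]}$.

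\begin{lemma}\label{lem:transfer}
There are solutions $\Psi_A\in N(A,\lambda)$, bounded in $X_{\beta/2}$ and holomorphic in $\lambda$, such that $W(\Psi_A,\Psi_A^\sharp)=i$ and the following holds. If $u\in N(A,\lambda)$ and $u^{[n]}=x_n\Psi_{A^{[n]}}+x_n'\Psi^\sharp_{A^{[n]}}$, then $|x_n|+|x_n'|\approx|u|_{nd}$ and
\begin{equation}\label{eq:rec}
\begin{pmatrix}x_{n+1}\\x_{n+1}'\end{pmatrix}=\begin{pmatrix}a_n&b_n^\sharp\\b_n&a_n^\sharp\end{pmatrix}\begin{pmatrix}x_n\\x_n'\end{pmatrix},\qquad n\in\mathbb Z.
\end{equation}
Here $a_n$ and $b_n$ are holomorphic in $\lambda$, $a_na_n^\sharp-b_nb_n^\sharp=1$, and
$$|a_n-e^{ikd}|\lesssim[A^{[n]}-\id],\qquad|b_n|\lesssim[A^{[n+1]}-A^{[n]}].$$
\end{lemma}

\begin{proof}
Consider the $2\times2$ matrix $y\mapsto B((\Phi_Ay)^{[1]})$. For $A=\id$ its eigenvalues are $e^{\pm ikd}$, which are separated by the choice of $d$. Let $a_A$ be its eigenvalue near $e^{ikd}$, with Riesz projection $\Pi_A$, and put $\tilde\Psi=\Phi_A\Pi_AB\psi$. The function $-iW(\tilde\Psi,\tilde\Psi^\sharp)=1+O(\varepsilon)$ is real for real $\lambda$. Divide $\tilde\Psi$ by its square root to obtain $\Psi_A$. By \eqref{eq:lip}, $a_A$ and $B\Psi_A$ are Lipschitz in $A$ with respect to $[\,\cdot\,]$.

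Both $(\Psi_A)^{[1]}$ and $\Psi_{A^{[1]}}$ belong to $N(A^{[1]},\lambda)$, and
$$B\bigl((\Psi_A)^{[1]}-a_A\Psi_{A^{[1]}}\bigr)=a_AB(\Psi_A-\Psi_{A^{[1]}})=O([A^{[1]}-A]).$$
Thus $(\Psi_A)^{[1]}=a_0\Psi_{A^{[1]}}+b_0\Psi_{A^{[1]}}^\sharp$, with the stated bounds. Applying $\sharp$ gives the second column in \eqref{eq:rec}. The determinant is $1$ because $W$ is translation invariant. For general $n$, replace $A$ by $A^{[n]}$.
\end{proof}

\subsection{The reflection coefficient}
Assume now also that $A\to\id$ as $t\to\infty$. Let
$$D=\{|\lambda-\lambda_0|\le2\rho\},\qquad D_+=D\cap\{\mim\lambda\ge0\},\qquad I=[\lambda_0-\rho,\lambda_0+\rho].$$
For the ratios $r_n=x_n'/x_n$, \eqref{eq:rec} becomes the Schur-type recursion
$$r_n=\cS_n(r_{n+1}),\qquad\cS_n(r)=\mu_n\frac{r+\gamma_n}{1+\gamma_n^\sharp r},\qquad\mu_n=\frac{a_n}{a_n^\sharp},\quad\gamma_n=-\frac{b_n}{a_n}.$$
Let $\delta_n=\sup_{|\lambda-\lambda_0|\le3\rho}|\gamma_n|$. Then $\delta_n\lesssim\varepsilon$ and $\delta_n\to0$. If $A$ comes from a corner $p$, then by \eqref{eq:var},
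\begin{equation}\label{eq:delta}
\delta_n\lesssim e^{-\beta nd}+\sum_le^{-\beta|l-nd|}\eta_l(p),\qquad n\ge0.
\end{equation}
So $(\delta_n)$ inherits each of the hypotheses of Theorems~\ref{thm:A}--\ref{thm:C} from $(\eta_n(p))$.

Let $\lambda\in D_+$ and $y=\mim\lambda$. We have $\mu_n=e^{2i\varphi_n}$, where $\varphi_n=kd+O(\varepsilon)$ is real for real $\lambda$. Cauchy's estimate gives $\mre\varphi_n'\ge c>0$ on $D$, so that $|\mu_n|\le e^{-2cy}$. It also gives $|\gamma_n^\sharp-\overline{\gamma_n}|\lesssim\varepsilon y$. Hence, for $|r|\le1$,
\begin{equation}\label{eq:S}
\begin{gathered}
|\cS_n(r)|\le e^{-cy},\qquad|\cS_n(r)|\le e^{-cy}|r|+C\delta_n,\\
|\partial_r\cS_n(r)|\le e^{-cy}(1+C\delta_n),\qquad|\partial_\lambda\cS_n(r)|\le C.
\end{gathered}
\end{equation}
For real $\lambda$,
\begin{equation}\label{eq:mob}
1-|\cS_n(r)|^2=\frac{(1-|\gamma_n|^2)(1-|r|^2)}{|1+\gamma_n^\sharp r|^2}.
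\end{equation}
These facts persist if $\rho$ is decreased, or if each $\gamma_n$ is multiplied by a constant in $[0,1]$. The same is true of the next lemma.

\begin{lemma}\label{lem:sum}
For $0\le M<N$, the function $R=\cS_M\circ\dots\circ\cS_{N-1}(0)$ satisfies
$$-\int_I\log(1-|R|^2)\,d\lambda\lesssim\sum_{n=M}^{N-1}\delta_n^2.$$
\end{lemma}

\begin{proof}
Let $r_N=0$, $r_n=\cS_n(r_{n+1})$, and $F=\sum_{n=M}^{N-1}\log(1+\gamma_n^\sharp r_{n+1})$. The function $F$ is continuous on $D_+$ and holomorphic inside. For real $\lambda$, \eqref{eq:mob} gives
$$0\le-\log(1-|R|^2)\le C\sum\delta_n^2+2\mre F.$$
For $y>0$, \eqref{eq:S} gives
\begin{equation}\label{eq:tail}
|r_n|\lesssim\sum_{n\le l<N}e^{-cy(l-n)}\delta_l.
\end{equation}
Thus $|F|\lesssim y^{-1}\sum\delta_n^2$, by Young's inequality. The polynomial $4\rho^2-(\lambda-\lambda_0)^2$ is non-negative on the diameter of $D$, is bounded below on $I$, and has modulus $4\rho y$ on the upper semicircle. Multiply $F$ by it, and move the integral from the diameter to the semicircle.
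\end{proof}

For $y>0$, the limits $r_n=\lim_{N\to\infty}\cS_n\circ\dots\circ\cS_{N-1}(0)$ exist locally uniformly, by \eqref{eq:S}. They are holomorphic and bounded by $1$, so they have boundary values almost everywhere on $I$. We call $r=r_0$ the \emph{reflection coefficient}. Let $\mathcal M_N$ be the matrix that takes $(x_0,x_0')$ to $(x_N,x_N')$.

\begin{theorem}\label{thm:refl}
\begin{enumerate}
\item[(i)] For $\mim\lambda>0$, the elements of $N(A,\lambda)$ with finite energy in $t>0$ are the multiples of $\Psi_A+r\Psi_A^\sharp$.
\item[(ii)] If $\sum\delta_n<\infty$, then $r$ is continuous on $D_+$ and $|r|<1$ on $I$.
\item[(iii)] If $\sum\delta_n^2<\infty$, then $|r|<1$ almost everywhere on $I$.
\item[(iv)] If $\|\mathcal M_{N_j}(\lambda)\|\to\infty$ for almost every $\lambda\in I$, along a sequence $(N_j)$ independent of $\lambda$, then $|r|=1$ almost everywhere on $I$.
\end{enumerate}
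\end{theorem}

\begin{proof}
(i) For this solution $x_n'=r_nx_n$ and $x_n=a_n^\sharp(1+\gamma_n^\sharp r_{n+1})x_{n+1}$. So $x_{n+1}/x_n\to e^{ikd}$, which has modulus less than $1$. Any two solutions of finite energy in $t>0$ have Wronskian $0$, and are therefore proportional.

(ii) By \eqref{eq:S}, the limit defining $r$ is uniform on $D_+$. By \eqref{eq:mob}, $1-|r|^2\ge\prod(1-C\delta_n)>0$ on $I$.

(iii) The functions $\cS_0\circ\dots\circ\cS_{N-1}(0)$ converge boundedly to $r$ inside the half-disc. Hence their boundary values converge weakly in $L^2(I)$. Since $-\log(1-|r|^2)$ is convex in $r$, Lemma~\ref{lem:sum} and lower semicontinuity give $-\int_I\log(1-|r|^2)<\infty$.

(iv) Define $\zeta_0=0$ and $\zeta_{n+1}=(\mu_n\zeta_n+\gamma_n^\sharp)/(1+\gamma_n\mu_n\zeta_n)$. The bounds $|\mu_n|\le e^{-2cy}$ and $|\gamma_n^\sharp-\overline{\gamma_n}|\lesssim\varepsilon y$ show inductively that $|\zeta_n|\le1$ on $D_+$. The M\"obius map $\cS_0\circ\dots\circ\cS_{N-1}$ has its pole at $-1/\zeta_N$. For real $\lambda$ it is a disc automorphism, and $\|\mathcal M_N\|^2=(1+|\zeta_N|)/(1-|\zeta_N|)$. Therefore, almost everywhere on $I$,
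$$\tfrac14\|\mathcal M_N\|^2(1-|r|^2)\le\frac{1-|r_N|^2}{|1+\zeta_Nr_N|^2}\le\mre\frac{1-\zeta_Nr_N}{1+\zeta_Nr_N}.$$
The right-hand side is a positive harmonic function in the half-disc. By \eqref{eq:S} it is bounded at $\lambda_0+i\rho$, uniformly in $N$. Its integral over $I$ is thus bounded, and Fatou's lemma finishes the proof.
\end{proof}

\begin{lemma}\label{lem:coulomb}
Suppose that $\delta_n\le C_0/n+\delta_n'$, where $\sum\delta_n'<\infty$. Then there are uniformly bounded continuous functions $\Delta_l\colon I\to[0,\infty)$, $l\ge0$, such that
\begin{equation}\label{eq:count}
\sum_{\lambda\in\mathcal F}\Delta_l(\lambda)^3\lesssim1\quad\text{for every $2^{-l}$-separated set }\mathcal F\subset I,
\end{equation}
and such that, for $\lambda\in I$ and large $L$,
$$1-|r(\lambda+i2^{-L})|\gtrsim\exp\Bigl(-\sum_{l<L}\Delta_l(\lambda)\Bigr).$$
\end{lemma}

\begin{proof}
Write $|r|_{\rm h}=\log\frac{1+|r|}{1-|r|}$ for the hyperbolic distance from $0$. By the Schwarz--Pick lemma, $|\cS(r)|_{\rm h}\le|\cS(0)|_{\rm h}+|r|_{\rm h}$ for any holomorphic self-map $\cS$ of the disc.

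Let $R_l(\lambda)$ be the value at $0$ of the composition of the $\cS_n$ with $2^l\le n<2^{l+1}$. Define $\tilde R_l$ in the same way, with $\gamma_n\min(1,C_0/(n\delta_n))$ in place of $\gamma_n$. The sums of $\delta_n$ over these blocks are bounded. Hence $|R_l|_{\rm h}$ and $|\tilde R_l|_{\rm h}$ are bounded on $D_+$. By \eqref{eq:S}, $\tilde R_l$ has Lipschitz constant $O(2^l)$, and $\sum_l\sup_{D_+}|R_l-\tilde R_l|<\infty$.

Put $\Delta_l=|\tilde R_l|_{\rm h}$. Lemma~\ref{lem:sum} gives $\int_I\Delta_l^2\lesssim2^{-l}$. Each $\lambda\in\mathcal F$ lies in a subinterval of $I$ of length $c2^{-l}\Delta_l(\lambda)$ on which $\Delta_l\ge\Delta_l(\lambda)/2$. For small $c$ these intervals are disjoint, which proves \eqref{eq:count}.

Let $y=2^{-L}$ and $N=2^{L+L_0}$. By \eqref{eq:tail},
$$|r_N(\lambda+iy)|\lesssim(Ny)^{-1}+\sum_{n\ge N}\delta_n'.$$
So $|r_N(\lambda+iy)|\le1/2$ if $L_0$ is a large constant. Consequently
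$$|r(\lambda+iy)|_{\rm h}\le C+\sum_{l<L}|R_l(\lambda+iy)|_{\rm h}\le C'+\sum_{l<L}\bigl(\Delta_l(\lambda)+C2^ly\bigr),$$
and $\sum_{l<L}2^ly\le1$.
\end{proof}

\section{The NP operator on $\Gamma$}\label{sec:Gamma}

Let $\Gamma$ be regulated and fix $\lambda_0\in(-1,1)\setminus\mathcal T$. Only finitely many corners $p_1,\dots,p_m$ satisfy $\tau_p>|\lambda_0|$. We call them \emph{active}, and we allow $m=0$. Apply Section~\ref{sec:cyl} to each of them, with common $\beta$ and $\rho$. This gives matrices $A_j$, solutions $\Psi_j=\Psi_{A_j}$, and reflection coefficients $\mathbf r(\lambda)=(r^1(\lambda),\dots,r^m(\lambda))$. We shall decrease $\rho$ when necessary.

Let $\chi_j$ be radial cut-offs, equal to $1$ near $p_j$, with disjoint supports inside the regions $t>t_0$. Functions on the $j$th cylinder are normalized to have mean zero on $\supp\nabla\chi_j$. With $\varrho(x)=\min(1,\dist(x,\{p_j\}))$, set
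$$Y_\kappa=\{u\in H^1_{\rm loc}(\R^2\setminus\{p_j\}):\varrho^\kappa\nabla u\in L^2\}/\C.$$
Then $Y_{-\beta}\subset Y_0=\mathcal D\subset Y_\beta$. The test functions, which are now those that are constant near each $p_j$, are dense in all three spaces. Define $L_\lambda\colon Y_{-\beta}\to Y_\beta'$ by
$$(L_\lambda u)(v)=\int_{\R^2}(\sigma-\lambda)\nabla u\cdot\nabla v.$$

\begin{lemma}\label{lem:semi}
For $\lambda\in D$, the operator $L_\lambda$ has closed range and finite-dimensional kernel. The set $\mathcal N$ of $\lambda\in I$ for which the kernel is non-trivial is finite.
\end{lemma}

\begin{proof}
We claim that every point of the Riemann sphere has a neighbourhood such that $\|u\|_{Y_{-\beta}}\lesssim\|L_{\lambda_0}u\|_{Y_\beta'}$ for all $u$ supported there. Off $\Gamma$, test with $\bar u$. At $p\in\Gamma$, straighten as in Section~\ref{subsec:straight}. By Lemma~\ref{lem:wedge} and a Neumann series, $L_{A,\lambda_0}$ is invertible on $E_{-\beta}$ if $p$ is active, and on $E_0$ if it is not. So there is a unit vector $v$ in $E_\beta$, respectively $E_0$, with $|(L_{A,\lambda_0}u)(v)|\gtrsim\|u\|$. Let $\chi$ be a radial cut-off, supported in $t>t_0$ and equal to $1$ on the neighbourhood. Let $c$ be the mean of $v$ on $\supp\nabla\chi$. By Poincar\'e's inequality, $\chi(v-c)$ is bounded in $Y_\beta$. Testing with it proves the claim.

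Take a finite partition of unity subordinate to these neighbourhoods, whose members are constant near each $p_j$ and near $\infty$. The last term in \eqref{eq:comm} is a compact form, by Rellich's theorem. Hence $\|u\|_{Y_{-\beta}}\lesssim\|L_{\lambda_0}u\|+\|\mathcal Cu\|$ for a compact operator $\mathcal C$. This estimate persists for $\lambda$ near $\lambda_0$, which proves the first statement.

If $\mathcal N$ were infinite, we could choose unit vectors in $Y_{-\beta}$ from the kernels at distinct points. By the estimate, a subsequence would converge in $Y_{-\beta}$, hence in $\mathcal D$, to a non-zero limit. This is impossible, since these eigenvectors of $T$ are orthogonal in $\mathcal D$.
\end{proof}

\begin{lemma}\label{lem:decomp}
Let $\lambda\in D$ and $u\in\mathcal D$. Suppose that $L_\lambda u=F$ on test functions, where $F\in Y_\beta'$. Then $u=w+\sum\chi_jU_j$, with $w\in Y_{-\beta}$ and $U_j\in N(A_j,\lambda)$.
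\end{lemma}

\begin{proof}
By \eqref{eq:comm}, $L_{A_j}(\chi_ju)\in E_\beta'$. Choose $w_j\in E_{-\beta}$ with the same image, and let $U_j=\chi_ju-w_j$. Then $U_j\in N(A_j,\lambda)$, and $u-\chi_jU_j=w_j$ near $p_j$, up to a constant.
\end{proof}

For $\lambda\in D$, an arbitrary $\mathbf r\in\C^m$, and $(w,c)\in Y_{-\beta}\oplus\C^m$, put
\begin{equation}\label{eq:ansatz}
u=w+\sum_{j=1}^mc_j\chi_j(\Psi_j+r^j\Psi_j^\sharp)\in Y_\beta,\qquad P(\lambda,\mathbf r)(w,c)=L_\lambda u.
\end{equation}
Here $L_\lambda u$ is first defined on test functions. For $U\in N(A_j,\lambda)$, the functional $L_\lambda(\chi_jU)$ reduces to the last term of \eqref{eq:comm}. So $P(\lambda,\mathbf r)\colon Y_{-\beta}\oplus\C^m\to Y_\beta'$ is bounded, holomorphic in $\lambda$, and affine in $\mathbf r$.

\begin{lemma}\label{lem:P}
$P(\lambda,\mathbf r)$ is Fredholm of index $0$. If $\mim\lambda>0$, then $P(\lambda,\mathbf r(\lambda))$ is invertible, and the function $u$ associated with $P^{-1}F$ is the solution in $\mathcal D$ of $L_\lambda u=F$. If $\lambda$ is real and $F=P(\lambda,\mathbf r)(w,c)$, then
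\begin{equation}\label{eq:flux}
-\mim F(\bar u)=\frac12\sum_{j=1}^m(1-|r^j|^2)|c_j|^2.
\end{equation}
\end{lemma}

\begin{proof}
The function $u$ determines $(w,c)$, because by \eqref{eq:slow} no non-zero $U\in N(A_j,\lambda)$ has $|U|_s=O(e^{-\beta s})$. Let $\mim\lambda>0$ and $\mathbf r=\mathbf r(\lambda)$. Then $u\in\mathcal D$, by Theorem~\ref{thm:refl}(i). Since $T-\lambda$ is invertible, $P$ is injective. It is onto by Lemma~\ref{lem:decomp} and Theorem~\ref{thm:refl}(i). By Lemma~\ref{lem:semi}, $P$ is semi-Fredholm on the connected set $D\times\C^m$, so its index is always $0$.

Let $\lambda$ be real. In $F(\bar u)$, the term $(L_\lambda w)(\bar w)$ is real, and the mixed terms occur in conjugate pairs. For $U=\Psi_j+r^j\Psi_j^\sharp$, \eqref{eq:comm} gives
$$(L_\lambda(\chi_jU))(\chi_j\bar U)=\int(\sigma-\lambda)|U|^2A_j\nabla\chi_j\cdot\nabla\chi_j-\tfrac12W(U,\bar U),$$
where $W$ is computed with the cut-off $\chi_j^2$. Finally, $W(U,\bar U)=i(1-|r^j|^2)$.
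\end{proof}

Each $F\in Y_\beta'$ has the form $F(v)=\int\nabla f\cdot\nabla v$, $v\in\mathcal D$, for a unique $f\in\mathcal D$. These vectors $f$ are dense in $\mathcal D$, and we write $\nu_f$ for their spectral measures. If $u=(T-\lambda)^{-1}f$, then $L_\lambda u=F$ and $\langle u,f\rangle=\overline{F(\bar u)}$.

\begin{theorem}\label{thm:mult}
For every regulated curve, the multiplicity of the absolutely continuous spectrum of $K$ at almost every $\lambda\in I$ equals $\#\{j:|r^j(\lambda)|<1\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:P}, $L_{\lambda_0}$ is Fredholm. Consider the block of $P$ that acts from a complement of $\ker L_{\lambda_0}$ in $Y_{-\beta}$ to the range of $L_{\lambda_0}$. It is independent of $\mathbf r$, and it is invertible on $D$ if $\rho$ is small. Its Schur complement is a finite square matrix, holomorphic in $\lambda$ and affine in $\mathbf r$. At $\mathbf r=\mathbf r(\lambda)$, the determinant of this matrix is a bounded, zero-free holomorphic function in the half-disc. Its boundary values are non-zero almost everywhere. Hence $P(\lambda,\mathbf r(\lambda))$ is invertible for almost every $\lambda\in I$, and its inverse is the limit of the inverses at $\lambda+iy$. By \eqref{eq:flux},
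$$\frac{d\nu_f}{d\lambda}=\frac1{2\pi}\sum_j(1-|r^j(\lambda)|^2)|c_j|^2,\qquad(w,c)=P(\lambda,\mathbf r(\lambda))^{-1}F.$$
The map $F\mapsto c$ is continuous and onto $\C^m$. So this quadratic form has rank $\#\{j:|r^j(\lambda)|<1\}$ on the span of any dense sequence in $Y_\beta'$. By the spectral theorem, that rank is the multiplicity for almost every $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By \eqref{eq:delta}, Theorem~\ref{thm:refl}(iii) and Theorem~\ref{thm:mult}, the multiplicity at almost every $\lambda$ is $\#\{p:\tau_p>|\lambda|\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:refl}(ii), $P(\lambda,\mathbf r(\lambda))$ is norm continuous on $D_+$. For $\lambda\in I$, \eqref{eq:flux} shows that every element of its kernel has $c=0$. So it is invertible on $D_+\setminus\mathcal N$. Thus $F\mapsto u$ is a norm continuous family of operators $Y_\beta'\to Y_\beta$ on that set. Note that $\mathcal N$ consists of eigenvalues.

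The trace maps $Y_\beta$ boundedly into $L^2(\Gamma)/\C$. Indeed, near $p_j$ the trace of $v$ on $n<t<n+1$ has $L^2(dt)$-norm $O(e^{\beta n}\|v\|_{Y_\beta})$, while $ds\approx e^{-t}dt$ and $\beta<1/2$.

Any element of $H^1(\Gamma)$ is the sum of a constant, on which $K=1$, and a potential $f=S\varphi$ with $\varphi\in L^2(\Gamma)$, $\int\varphi=0$. The functional associated with $f$ is $F(v)=\int_\Gamma\varphi v\,ds$, which lies in $Y_\beta'$. The function $(K-\lambda)^{-1}f$ is the trace of $u$, with the constant fixed by orthogonality to $S^{-1}1\in L^2(\Gamma)$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Eigenvalues in $I$ have finite multiplicity, by Lemmas~\ref{lem:semi} and \ref{lem:decomp}. It remains to find a finite set that carries the singular part of every $\nu_f$ in $I$.

Let $\Delta_l$ be the sum, over the active corners, of the functions in Lemma~\ref{lem:coulomb}. It still satisfies \eqref{eq:count}. Put $\Lambda_L=\sum_{l<L}\Delta_l$, and let $I'\subset I\setminus\mathcal N$ be compact. We first show that
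\begin{equation}\label{eq:ball}
\nu_f([\lambda-2^{-L},\lambda+2^{-L}])\lesssim2^{-L}e^{\Lambda_L(\lambda)},\qquad\lambda\in I'.
\end{equation}
Let $y=2^{-L}$ and $\mathbf r=\mathbf r(\lambda+iy)$. By Lemma~\ref{lem:coulomb}, $1-|r^j|\ge s:=c_0e^{-\Lambda_L(\lambda)}$ for all $j$, with a constant $0<c_0<1$. If $F=P(\lambda,\mathbf r)(w,c)$, then $\|w\|\lesssim\|F\|+|c|$ by Lemma~\ref{lem:semi}. Moreover $s|c|^2\lesssim\|F\|(\|F\|+|c|)$ by \eqref{eq:flux}. So $\|P(\lambda,\mathbf r)^{-1}\|\lesssim1/s$. If $y/s$ is small, the same bound holds for $P(\lambda+iy,\mathbf r)^{-1}$. Then \eqref{eq:ball} follows, since its left-hand side is at most $2y\mim\langle(T-\lambda-iy)^{-1}f,f\rangle$. If $y/s$ is not small, \eqref{eq:ball} is trivial.

Let $\Omega_L=\{\lambda\in I':\Lambda_L(\lambda)\ge L/3\}$. For $\lambda\in I'\setminus\Omega_L$, the bound in \eqref{eq:ball} is $O(2^{-L/2})$. By \eqref{eq:count}, the set $\{\lambda\in I':\Delta_l(\lambda)>l^{-2}\}\setminus\Omega_l$ is covered by $O(l^6)$ intervals of radius $2^{-l}$ centred in it. Its $\nu_f$-measure is therefore summable in $l$. By \eqref{eq:ball} and de la Vall\'ee Poussin's theorem, the singular part of $\nu_f|_{I'}$ is carried by the set where $\sum\Delta_l=\infty$. By the Borel--Cantelli lemma, it is thus carried by the points that lie in infinitely many $\Omega_L$.

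Fix an integer $Q\ge\max(2,6\sup\Delta_l)$, and write $L'=\lfloor L/Q\rfloor$. If $\lambda\in\Omega_L$, then $\sum_{L'\le l<L}\Delta_l(\lambda)\ge L/6$. By H\"older's inequality, $\sum_{L'\le l<L}\Delta_l(\lambda)^3\ge L/216$. So by \eqref{eq:count}, the $2^{-L'}$-separated subsets of $\Omega_L$ have bounded cardinality. It follows that $\nu_f(\Omega_L\setminus\Omega_{L'})\lesssim2^{-L'/2}$, which is summable in $L$. Hence, for $\nu_f$-almost every $\lambda$ and all large $L$, $\lambda\in\Omega_L$ implies $\lambda\in\Omega_{L'}$.

Suppose that such a point $\lambda$ lies in infinitely many $\Omega_L$. Iterating $L\mapsto L'$, we find for every large $L$ an index $l\in[L',L]$ with $\lambda\in\Omega_l$. Then $\Lambda_L(\lambda)\ge L'/3$. The singular part of $\nu_f|_I$ is therefore carried by
$$\mathcal N\cup\Bigl\{\lambda\in I:\liminf_{L\to\infty}\frac1L\sum_{l<L}\Delta_l(\lambda)^3\ge(3Q)^{-3}\Bigr\}.$$
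This set is independent of $f$. It is finite by \eqref{eq:count}, since any finite set is $2^{-l}$-separated for large $l$.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

\subsection{Adding bumps to a lens}
Fix $\alpha\ne\pi$ and a real non-zero $\phi\in C_c^\infty(-1,1)$. We consider profiles
\begin{equation}\label{eq:profile}
q(t)=\sum_je_j\phi(t-s_j),\qquad|e_j|\le\omega(e^{-|s_j|}),
\end{equation}
where the $e_j$ are real and uniformly small, and the $s_j$ are $2$-separated. The arcs $e^{-t}$ and $e^{-t+i(\alpha+q(t))}$, $t\in\R$, form a Jordan curve through $0$ and $\infty$. Let $\Gamma_q$ be a bounded M\"obius image of it, with two corners of interior angle $\alpha$. At distance $r$ from a corner, the tangent differs from its limit by $O(\omega(r))$ and has derivative $O(\omega(r)/r)$. Since $\omega$ is concave, $\Gamma_q$ is piecewise $C^{1,\omega}$.

Formula \eqref{eq:A} now defines $A$ on the whole cylinder, and $\mathcal D$ is $X_0$ with the energy $\|u\|^2=\int A\nabla u\cdot\nabla\bar u$. Let $\lambda_0$, $I$ and $\varepsilon$ be as in Section~\ref{sec:cyl}, and suppose that $\|A-\id\|_\infty\le\varepsilon$. For $\lambda\in I$, the eigenfunctions are the elements of $N(A,\lambda)$ of finite energy. By the Wronskian, the eigenvalues are simple.

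Suppose that $q$ has compact support, $\lambda\in I$, and $u\in N(A,\lambda)$ is real. By Lemma~\ref{lem:wedge} there is $z\in\C$ such that
$$u+G^-(L_A-L_\id)u=\psi[z]:=z\psi+\bar z\bar\psi.$$
We call $z$ the \emph{right amplitude} of $u$. The left amplitude is defined by the reflection $t\mapsto-t$. Let $w(s)=\sup e^{-\beta|t-s|}|A-\id|$. If $q=0$ on $(s,\infty)$, then \eqref{eq:slow} and the boundedness of $G^-$ into $E_{-2\beta}$ give
\begin{equation}\label{eq:amp}
|u-\psi[z]|_s\lesssim w(s)|u|_s,\qquad\text{and hence}\quad|u|_s\approx|z|.
\end{equation}

\begin{lemma}\label{lem:insert}
Suppose that $q=0$ on $(s-1,\infty)$, and let $A'$ correspond to $q+e\phi(\cdot-s)$. There is a real $u'\in N(A',\lambda)$, with the same left amplitude as $u$, such that
\begin{equation}\label{eq:back}
|u'-u|_t\lesssim|e|\exp(-\beta(s-t))\,|u|_t,\qquad t\le s.
\end{equation}
Its right amplitude is
\begin{equation}\label{eq:step}
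z'=a(e)z+b(e)\exp(-2iks)\bar z+O(|e|w(s)|z|).
\end{equation}
Here $a$ and $b$ are smooth functions of $(e,\lambda)$ alone, with $|a|^2-|b|^2=1$, $a(0)=1$ and $b(0)=0$. Moreover, $b_*(\lambda):=|b'(0)|$ has only finitely many zeros in $I$.
\end{lemma}

\begin{proof}
Let $V=L_{A'}-L_A$. Let $v\in E_{2\beta}$ solve $L_{A'}v=-Vu$, and put $u'=u+v$. Then $\|\exp(-2\beta(t-s))\nabla v\|_{L^2}\lesssim|e||u|_s$. Together with \eqref{eq:slow}, this gives \eqref{eq:back} and the claim about the left amplitude.

We have $v=-G^+(Vu'+F)$, where $F=(L_A-L_\id)v$. The functional $F$ is given by a vector field supported in $t<s$. With the weight $\exp(\beta|t-s|)$, this field has $L^2$-norm $O(|e|w(s)|z|)$. By definition,
$$\psi[z']=\psi[z]+v+G^-(Vu'+F)=\psi[z]-(G^+-G^-)(Vu'+F).$$
Hence \eqref{eq:res} and \eqref{eq:amp} give
$$z'=z-i(Vu')(\bar\psi)+O(|e|w(s)|z|),\qquad|u'+G^+Vu'-\psi[z]|_s\lesssim w(s)|z|.$$
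The operator $G^+V$ has norm $O(|e|)$ with respect to $|\cdot|_s$. So $z'$ differs by $O(|e|w(s)|z|)$ from its value in the case $q=0$, where both errors vanish. In that case $z\mapsto z'$ is real-linear and smooth in $(e,\lambda)$. Translation invariance gives the form \eqref{eq:step}, and conservation of the Wronskian gives $|a|^2-|b|^2=1$.

Finally, $b_*=|(V_1\psi)(\psi)|$, where $V_1=\partial_eV|_{e=0}$ and $s=0$. Let $m(\vartheta)$ be piecewise affine with $m(0)=m(2\pi)=0$ and $m(\alpha)=1$. By \eqref{eq:A} and $g''=k^2g$,
\begin{align*}
(V_1\psi)(\psi)&=\int_Z(\sigma-\lambda)\bigl(\phi m'(\psi_t^2-\psi_\vartheta^2)-2\phi'm\psi_t\psi_\vartheta\bigr)\\
&=-\hat\phi\int(\sigma-\lambda)\bigl(m(k^2g^2+g'^2)\bigr)'d\vartheta
=2\hat\phi\Bigl(k^2g(\alpha)^2+\frac{\mathsf j^2}{1-\lambda^2}\Bigr).
\end{align*}
Here the derivative is taken on each arc, $\hat\phi=\int\phi(t)\exp(2ikt)\,dt$, and $\mathsf j$ is the common value of $(\sigma-\lambda)g'$ on the two sides of $\alpha$. The last bracket is positive, and $\hat\phi$ is a non-zero entire function of $k$.
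\end{proof}

We build profiles from the inside out, using Lemma~\ref{lem:insert} on the right and its mirror image on the left. By \eqref{eq:back} and \eqref{eq:slow}, the successive solutions converge to an element $u$ of $N(A,\lambda)$ for the final profile. The bumps inserted beyond a point $t$ change the solution near $t$ by a relative amount $O(\sup|e_j|)$, the supremum being over those bumps.

Let $z_j$ be the right amplitude just before the bump at $s_j$ is inserted, and let $w_j$ be the value of $w(s_j)$ at that moment. Then $|u|_t\approx|z_j|$ for $s_{j-1}\le t\le s_j$. When $b_*\ne0$, put
$$\theta_j=ks_j+\arg z_j,\qquad c_j=\mre\bigl(b'(0)e^{-2i\theta_j}\bigr)/b_*.$$
By \eqref{eq:step},
\begin{equation}\label{eq:prufer}
\begin{aligned}
\log|z_{j+1}/z_j|&=b_*e_jc_j+O(e_j^2+|e_j|w_j),\\
\theta_{j+1}-\theta_j&=k(s_{j+1}-s_j)+O(|e_j|).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:D}(c)]
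Let $t_1$ be large, $t_{j+1}=t_j+2l_j$, and $\epsilon_j=\omega(e^{-t_{j+1}})$. The function $\omega(e^{-t})^2$ is decreasing and not integrable. So we can let $2\le l_j\to\infty$ so slowly that $\Sigma_J=\sum_{j\le J}\epsilon_j^2\to\infty$. Choose $s_j$ uniformly in $[t_j,t_j+l_j]$, and $e_j=\pm\epsilon_j$ with equal probabilities, all independently.

Fix an interval $I$ as above, and discard finitely many bumps so that $\|A-\id\|_\infty\le\varepsilon$. This amounts to a choice of $t_0$. Fix $\lambda\in I$ with $b_*\ne0$, and start from $u=\psi[1]$. By \eqref{eq:step}, with $a$ and $b$ evaluated at $e_j$,
$$\log\Bigl|\frac{z_{j+1}}{z_j}\Bigr|=\log|a|+\mre\Bigl(\frac bae^{-2i\theta_j}-\frac{b^2}{2a^2}e^{-4i\theta_j}\Bigr)+O(\epsilon_j^3+\epsilon_jw_j).$$
Condition on the earlier bumps. The means of $b/a$ and $b^2/a^2$ are $O(\epsilon_j^2)$, and those of $e^{-2i\theta_j}$ and $e^{-4i\theta_j}$ are $O(1/l_j)$. Also, $\log|a|=b_*^2\epsilon_j^2/2+O(\epsilon_j^3)$. Furthermore,
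$$w_j\lesssim e^{-\beta l_{j-1}}\sum_{i<j}e^{-\beta(j-i)}\epsilon_i,$$
so that $\sum_{j\le J}\epsilon_jw_j=o(\Sigma_J)$. The increments of $\log|z_j|$ are $O(\epsilon_j)$. The strong law for martingales therefore gives $\log|z_J|=(b_*^2/2+o(1))\Sigma_J$ almost surely.

By Fubini's theorem, almost surely $\|\mathcal M_{\lfloor s_j/d\rfloor}(\lambda)\|\to\infty$ for almost every $\lambda\in I$. Then $|r|=1$ almost everywhere on $I$, by Theorem~\ref{thm:refl}(iv). Countably many intervals $I$ cover $(-\tau,\tau)\setminus\{0\}$, so one profile works for all of them. Keep the part $t>0$ of its curve, and close it up smoothly. By Theorem~\ref{thm:mult}, the resulting curve has no absolutely continuous spectrum.
\end{proof}

\subsection{Resonant profiles}
From now on, choose $\lambda_0$ with $b_*(\lambda_0)\ne0$ and $e^{8ik(\lambda_0)}\ne1$. Take $I$ so short that, for $\lambda,\mu\in I$,
$$b_*(\lambda)\gtrsim1,\qquad|e^{4i(k(\lambda)+k(\mu))}-1|\gtrsim1,\qquad|e^{4i(k(\lambda)-k(\mu))}-1|\gtrsim|\lambda-\mu|.$$
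If $\epsilon_j>0$ is non-increasing and $\varphi_{j+1}-\varphi_j=\varphi+O(\epsilon_j)$, then summation by parts gives
\begin{equation}\label{eq:abel}
|e^{i\varphi}-1|\,\Bigl|\sum_{j=n}^{n'}\epsilon_je^{i\varphi_j}\Bigr|\lesssim\epsilon_n+\sum_{j=n}^{n'}\epsilon_j^2.
\end{equation}
For bumps at spacing $2$ with $|e_j|\lesssim\epsilon_j$, this applies to the phases in $c_j(\lambda)^2-1/2$ and in $c_j(\lambda)c_j(\mu)$. The values of $\varphi$ are $8k(\lambda)$ and $4(k(\lambda)\pm k(\mu))$.

\begin{proof}[Proof of Theorem~\ref{thm:D}(b)]
Let $\lambda=\lambda_0$ and $\epsilon_j=\min(\omega(e^{-2j}),c/j)$, with $c>0$ small. By Cauchy's condensation test, $\sum\epsilon_j=\infty$. Start from $\psi[1]$, and insert bumps with $s_j=2j$ and $e_j=-\epsilon_jc_j$. Do the same on the left. By \eqref{eq:prufer} and \eqref{eq:abel},
$$\log|z_j|=-\frac{b_*}2\sum_{i<j}\epsilon_i+O(1).$$
So the limiting solution satisfies $(1+|t|)^{-1/4}\lesssim|u|_t\to0$ as $|t|\to\infty$. It has infinite energy. By the Wronskian, so does every other non-zero solution. Hence $\lambda$ is not an eigenvalue.

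Near $t=0$, $u$ is close to $\psi[1]$, so it is not constant on $\Gamma_q$. Choose $\varphi\in L^2(\Gamma_q)$ of mean zero, supported in $|t|<1$, with $\int u\bar\varphi\,ds=1$. Let $f=S\varphi\in H^1(\Gamma_q)$. Let $\chi$ be a cut-off equal to $1$ near $0$, and put $u_y=C_{\chi(y\,\cdot)}u$. For small $y$ we have $\langle u_y,f\rangle=1$ and $\|u_y\|=o(y^{-1/2})$. Since $(Lu)(C_{\chi(y\,\cdot)}v)=0$ for all $v\in\mathcal D$, \eqref{eq:cut} gives $\|(T-\lambda)u_y\|=o(y^{1/2})$. Therefore
$$1\le\|(T-\lambda+iy)u_y\|\,\|(T-\lambda-iy)^{-1}f\|=o(y^{1/2})\,\|(T-\lambda-iy)^{-1}f\|.$$
It follows that
$$\mim\int_{\Gamma_q}\bar\varphi\,(K-\lambda-iy)^{-1}f\,ds=y\|(T-\lambda-iy)^{-1}f\|^2\to\infty,$$
which proves the claim.
\end{proof}

Assume now that $\omega(r)\log(1/r)\to\infty$. Let $\mathcal F$ be a finite $\kappa$-separated set in the interior of $I$, where $\kappa\le1$. Suppose that we are given a profile supported in $|t|\le2n-1$, and for each $\lambda\in\mathcal F$ a real non-zero solution and an exponent $H_\lambda\in\{2,3\}$. To \emph{steer} $\mathcal F$ from $n$ means to insert the bumps
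$$s_j=2j,\qquad e_j=-\frac2j\sum_{\lambda\in\mathcal F}\frac{H_\lambda c_j(\lambda)}{b_*(\lambda)},\qquad j\ge n,$$
and to do likewise on the left, possibly with other exponents. This respects \eqref{eq:profile} once $n$ is large in terms of $\#\mathcal F$. By \eqref{eq:prufer} and \eqref{eq:abel},
\begin{equation}\label{eq:steer}
\log\frac{|z_j(\lambda)|}{|z_n(\lambda)|}=-H_\lambda\log\frac jn+O\Bigl(\frac1{\kappa n}\Bigr),\qquad\lambda\in\mathcal F,
\end{equation}
with a constant depending only on $\#\mathcal F$. If we steer forever, every $\lambda\in\mathcal F$ becomes an eigenvalue. We then call the profile a \emph{trap} for $\mathcal F$.

Let $\nu_q$ be the spectral measure, for $\Gamma_q$, of the vector that represents the functional $B_1$. Its Stieltjes transform is $B_1(L_{A,\lambda}^{-1}B_1)$, where the inverse is taken in $X_0$. So $\nu_q$ depends weakly continuously on $A\in L^\infty$. An eigenvalue with real eigenfunction $u$ has mass $(B_1u)^2/\|u\|^2$.

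\begin{lemma}\label{lem:split}
Let $q$ be a trap for $\mathcal F$, let $\lambda_*\in\mathcal F$, and let $\epsilon>0$. There are distinct points $\lambda_\pm$ within $\epsilon$ of $\lambda_*$, and a trap for $(\mathcal F\setminus\{\lambda_*\})\cup\{\lambda_+,\lambda_-\}$ that agrees with $q$ for $|t|<1/\epsilon$, with the following properties. The masses of $\lambda_\pm$ are within $\epsilon$ of $\nu_q(\{\lambda_*\})/2$. The masses of the other points of $\mathcal F$ change by less than $\epsilon$.
\end{lemma}

\begin{proof}
First restart the steering from a late index, with exponent $2$ for $\lambda_*$ on the right and exponent $3$ in all other cases. By \eqref{eq:steer}, this changes the masses arbitrarily little. Normalize the eigenfunction at $\lambda_*$ to have energy $1$.

We shall choose large constants $M_1$, $M_2$, $M_3$, in this order, and then let $N\to\infty$. The symbol $o(1)$ refers to this last limit. Keep only the bumps supported in $|t|\le N$. Let $u_*$ be the solution at $\lambda_*$ at this stage, with right amplitude $z_*$. Then $R:=|z_*|\approx N^{-2}$, while all other amplitudes are $O(N^{-3})$. Put
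$$\kappa=M_1R^2,\qquad\lambda_\pm=\lambda_*\pm\kappa.$$

\emph{Step 1: solutions at $\lambda_\pm$.} Let $(x_n,\bar x_n)$, $|n|d\le2N$, be the coordinates of $u_*$ from Lemma~\ref{lem:transfer}. Uniformly in $N$ we have $|b_n|\lesssim(1+|n|)^{-1}$, and
$$|x_n|\approx(1+n)^{-2}\quad(n\ge0),\qquad|x_n|\approx(1+|n|)^{-3}\quad(n\le0).$$
Let $y_n$ be the coordinate of the real solution with $y_0=ix_0/|x_0|^2$. Then $\mim(y_n\bar x_n)=1$ for all $n$, and \eqref{eq:rec} gives
$$|y_{n+1}/x_{n+1}-y_n/x_n|\lesssim|b_n|/|x_n|^2.$$
Summing from $0$, we obtain $|y_n|\lesssim1/|x_n|$.

Let $u_\pm$ be the real solution at $\lambda_\pm$ whose coordinate $x_n^\pm$ equals $x_n$ at the leftmost index. Write $x_n^\pm=\mathsf p_nx_n+\mathsf q_ny_n$ with real $\mathsf p_n,\mathsf q_n$. The matrices in \eqref{eq:rec} are Lipschitz in $\lambda$, so
$$|\mathsf p_{n+1}-\mathsf p_n|\lesssim\kappa|x_n^\pm|/|x_n|,\qquad|\mathsf q_{n+1}-\mathsf q_n|\lesssim\kappa|x_n^\pm||x_n|.$$
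Since $\kappa N\to0$ and $\kappa^2N/R^2\to0$, induction on $n$ gives $\mathsf p_n=1+o(1)$ and $|\mathsf q_n|\lesssim\kappa\sum_{l<n}|x_l|^2$. Therefore
$$x_n^\pm=(1+o(1))x_n\quad(n\le0),\qquad x_n^\pm=(1+o(1))x_n+O(M_1R)\quad(n\ge0).$$
Thus $u_\pm-u_*$ has energy $o(1)$ in $|t|\le2N$. The left amplitudes of $u_\pm$ are $O(N^{-3})$, and their right amplitudes satisfy $|z_\pm|\lesssim M_1R$.

\emph{Step 2: the phases.} Take any two of the three solutions, at energies $\lambda$ and $\mu$. Test the equation of each against the other, cut off at $t=\pm2N$, and subtract. The interior term is $(\mu-\lambda)(1+o(1))$. The left boundary term is $O(N^{-6})=o(\kappa)$. By \eqref{eq:amp} and the identity $W(\psi[z],\psi[z'])=-2\mim(z\bar z')$, the right boundary term is $2\mim(z_\lambda\bar z_\mu)+o(\kappa)$. Hence
$$\mim(z_+\bar z_-)\sim\kappa,\qquad\mim(z_+\bar z_*)\sim\kappa/2,\qquad\mim(z_*\bar z_-)\sim\kappa/2.$$
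It follows that $|z_\pm|\approx M_1R$ and, by Cramer's rule, that $z_++z_-=2z_*+o(R)$. So $z_-=-z_+(1+O(1/M_1))$, and $\arg(z_+\bar z_-)=\pi-\theta$, where
$$\theta=\kappa|z_\pm|^{-2}(1+O(1/M_1))>0.$$
Let $t_*=\theta/(k(\lambda_+)-k(\lambda_-))$. At $t=t_*$ the two numbers $z_\pm e^{ik(\lambda_\pm)t}$ have opposite directions. Moreover
$$2k'(\lambda_*)|z_\pm|^2t_*=1+O(1/M_1),\qquad\kappa t_*\approx1/M_1,\qquad t_*/N\to\infty.$$
The wave $\psi[z]$ has mean energy $2k'|z|^2$ per unit length. So each of $u_\pm$ has energy $1+O(1/M_1)$ in $2N<t<t_*$.

\emph{Step 3: a barrier.} Insert $J=\lfloor M_2t_*/M_3\rfloor$ bumps at $t_*,t_*+2,\dots$, with
$$e_j=-(M_3/t_*)\,c_j(\lambda_+).$$
This respects \eqref{eq:profile} for large $N$. By \eqref{eq:prufer} and \eqref{eq:abel}, the amplitude of $u_+$ stays $O(M_1R)$ and is altogether multiplied in modulus by $\exp(-b_*M_2/2+o(1))$.

The two sequences $\pm z_j(\lambda_\pm)e^{ik(\lambda_\pm)s_j}/|z_\pm|$ start at the same value. By \eqref{eq:step}, they obey recursions with matrices of norm $1+O(M_3/t_*)$ that differ by $O(\kappa)$, up to errors with sum $o(1)$. So the sequences differ by at most
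$$Ce^{CM_2}(\kappa J+o(1))\lesssim e^{CM_2}M_2/M_3+o(1).$$
For large $M_3$, the amplitude of $u_-$ therefore also stays $O(M_1R)$, and both amplitudes end up $O(e^{-cM_2}M_1R)$. The energy of $u_\pm$ inside the barrier is $O(M_2/M_3)$. The amplitudes at the other points of $\mathcal F$ change by a factor $e^{O(M_2)}$.

\emph{Step 4: trapping.} Steer the new set of energies forever, from $n=\lceil1/\kappa\rceil$. This set is $\kappa$-separated for large $N$, so the error in \eqref{eq:steer} is $O(1)$. The energy of $u_\pm$ to the right of the barrier is then $O(M_1e^{-2cM_2})$. Every other tail starts with amplitude $O(N^{-3})$, so its energy is $O(N^{-6}/\kappa)=o(1)$. Altogether
$$\|u_\pm\|^2=2+O\bigl(1/M_1+M_1e^{-2cM_2}+M_2/M_3\bigr)+o(1),$$
and $B_1u_\pm=B_1u_*+o(1)$. The other masses change by $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(a)]
Let $\lambda_1,\lambda_2,\dots$ be distinct and dense in the interior of $I$. For $n_i\le j<n_{i+1}$, steer $\{\lambda_1,\dots,\lambda_i\}$ with all exponents equal to $2$, choosing any real non-zero solution at $\lambda_i$ when $j=n_i$. Take $n_i$ so large that \eqref{eq:profile} holds and the error in \eqref{eq:steer} is at most $2^{-i}$. Then each $\lambda_i$ has a non-zero solution with $|u|_t=O(t^{-2})$, and so is an eigenvalue.

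For the second example, steer $\{\lambda_0\}$ from a late index, starting from $\psi[1]$. This gives a trap in which $\lambda_0$ has mass $m_0>0$. At stage $l$, apply Lemma~\ref{lem:split} in turn to every trapped eigenvalue of the previous stage. With small enough tolerances, we obtain a trap $q_l$ for $2^l$ points, each of mass strictly between $2^{-l-1}m_0$ and $2^{-l+1}m_0$. Surround these points by disjoint compact intervals $I'$ of total length at most $2^{-l}$, lying in the interiors of the intervals of the previous stage, such that
$$2^{-l-1}m_0<\nu_{q_l}(\operatorname{int}I')\le\nu_{q_l}(I')<2^{-l+1}m_0.$$
These inequalities are stable under small changes of $A$ in $L^\infty$. If all later changes are made far enough out, the $q_l$ converge to a profile $q$ satisfying \eqref{eq:profile}, and $\nu_q$ obeys the inequalities of every stage. The intersection over $l$ of the unions of the intervals is a Lebesgue null set. It has $\nu_q$-measure at least $m_0/2$ and contains no atom. So $\nu_q$ has a singular continuous part.
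\end{proof}

\section{Final remarks}\label{sec:remarks}

\subsection{The thresholds}
For H\"older continuous tangents, the method also reaches the non-zero thresholds.

\begin{theorem}\label{thm:threshold}
If $\Gamma$ is piecewise $C^{1,\gamma}$ for some $\gamma>0$, without cusps, then the eigenvalues of $K$ can accumulate only at $0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:A} we need only consider $\lambda_0\in\mathcal T\setminus\{0\}$. Count all corners with $\tau_p\ge|\lambda_0|$ as active, and call those with equality critical. At each of them $A-\id=O(e^{-\gamma t})$. Take $\beta<\gamma/2$ small.

Let $h_*$ be the branch $\pm h$ with $h_*(0)=\lambda_0$. It is the same for all critical corners, and $h_*''(0)\ne0$. At a critical corner and for $\lambda$ near $\lambda_0$, the only poles of $(H(\xi)-\lambda)^{-1}$ in a thin strip are the small solutions $\pm k$ of $h_*(k)=\lambda$. So $G^\pm$ still exist, and Lemma~\ref{lem:semi} holds with the same proof. Let $v(k)$ be a holomorphic eigenvector of $H(k)$ for the eigenvalue $h_*(k)$. Let $\psi_j(k)$ be the function with gradient $e^{ikt}J(k)v(k)$.

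Let $u$ be an eigenfunction with eigenvalue $\lambda\ne\lambda_0$ close to $\lambda_0$. At every active corner, $F_j=L_{\id,\lambda}(\chi_ju)$ belongs to $X_\beta'$. So $\chi_ju=G^+F_j$ differs from $G^-F_j\in E_{-\beta}$ by a combination of two waves. Since $u$ has finite energy, only decaying waves can occur. These exist only at the critical corners. Hence, for a small $k\ne0$ with $h_*(k)=\lambda$, the operator
$$(w,c)\mapsto L_{h_*(k)}\Bigl(w+\sum_{p_j\ \mathrm{critical}}c_j\chi_j\psi_j(k)\Bigr)\in Y_\beta',\qquad w\in Y_{-\beta},$$
has a non-trivial kernel. This family is holomorphic near $k=0$, with closed ranges and finite-dimensional kernels. It is injective when $\mim k>0$ and $h_*(k)\notin\R$, because $T$ is self-adjoint. Reducing to a holomorphic family on the finite-dimensional kernel at $k=0$, we see that it is injective in a punctured neighbourhood of $0$. So $\lambda_0$ is not a limit of eigenvalues.
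\end{proof}

\subsection{Open problems}
Theorems~\ref{thm:B}, \ref{thm:C} and \ref{thm:D} characterize the moduli $\omega$ for which limiting absorption, or the description of the absolutely continuous part, holds on all piecewise $C^{1,\omega}$ curves. For the singular spectrum, the irregular moduli for which $\omega(r)\log(1/r)$ is unbounded but does not tend to infinity are not completely classified. We have also not studied the behaviour of the resolvent at the thresholds. For a convex domain with infinitely many corners, its behaviour as $\lambda\to0$ would be of particular interest.

\end{document}
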